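\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\KRV}{KRV}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\theoremstyle{definition}
\newtheorem{Main}{Theorem}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{subsection}

\title{The $p$-adic solutions to the harmonic double shuffle equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
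Jarossay showed that cyclotomic multiple harmonic values satisfy the harmonic double shuffle equations, and defined a comparison map from Racinet's double shuffle group to the set of solutions. We prove converses to these results over a $p$-adic field. For every primitive class, the comparison map is a bijection on locally analytic points, and on points of any given radius of convergence greater than $1$. The same holds for a Kashiwara-Vergne variant of the equations. We also show that the only non-trivial solutions of bounded depth are the multiple harmonic sums whose upper bound is a power of $p$. This characterizes the iterates of the crystalline Frobenius within the double shuffle group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiple harmonic values and double shuffle equations}\label{s:intro}

Fix $N\geq1$, a prime $p\nmid N$, and a complete non-archimedean extension $K$ of $\mathbb{Q}_p$ containing $\mu_N$. We use words on the letters $e_0$ and $e_\xi$, $\xi\in\mu_N$. The weight of a word is its length, and its depth is its number of letters other than $e_0$. The coefficient of a word $w$ in a series $\Phi$ is written $\Phi[w]$. A \emph{harmonic word of depth $d$} is a word
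\begin{equation}\label{eq:word}
w=e_{\xi_0}e_0^{k_1}e_{\xi_1}\cdots e_0^{k_d}e_{\xi_d},\qquad k_j\geq0,
\end{equation}
whose first letter is, by convention, not counted in the depth. The associated weighted multiple harmonic sums are
\begin{equation}\label{eq:har}
\har_n(w)=\sum_{n=m_0>m_1>\dots>m_d>m_{d+1}=0}\ \prod_{j=0}^d\xi_j^{\,m_{j+1}-m_j}\prod_{j=1}^d\Big(\frac n{m_j}\Big)^{k_j+1}.
\end{equation}
Cyclotomic multiple harmonic values are the sequences of these sums for $n=p^\alpha$.

A family of elements of $K$ indexed by words is \emph{summable} if, in each depth, it tends to $0$ as the weight tends to infinity. It is \emph{of radius $\rho$}, for $1<\rho\leq\infty$, if its absolute values still have this property after multiplication by $\rho_0^{\mathrm{weight}}$, for all $0<\rho_0<\rho$.

Let $\DS_0$ be Racinet's double shuffle group \cite{Racinet}. Its points are the series which satisfy the shuffle and regularized quasi-shuffle equations, together with
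\begin{equation}\label{eq:norm}
\Phi[e_0]=\Phi[e_1]=\Phi[e_0e_1]=0,\qquad \Phi[e_\xi]=\Phi[e_{\xi^{-1}}].
\end{equation}
For $\Phi$ summable and $q\in\Z/N\Z$, put
\begin{equation}\label{eq:comp}
\comp_q(\Phi)(w)=(-1)^d\sum_{\xi\in\mu_N}\sum_{l\geq0}\xi^{-q}\,(\Phi^{-1}e_1\Phi)^{(\xi)}[e_0^lw],
\end{equation}
where the exponent $(\xi)$ means the substitution $e_\eta\mapsto e_{\xi\eta}$. This is the composition of the maps $\mathrm{Ad}(e_1)$ and $\comp^{\har,\mathrm{Ad}}$ of \cite{J}.

Let $\Phi_{p,\alpha}$, $\alpha\geq1$, be the generating series of the $p$-adic cyclotomic multiple zeta values attached to the $\alpha$-th iterate of the Frobenius. It belongs to $\DS_0(K)$ (see \cite[\S3.1]{J}). By \cite{J1,J2}, it is summable and
\begin{equation}\label{eq:frob}
\comp_{p^\alpha}(\Phi_{p,\alpha})=\har_{p^\alpha}.
\end{equation}

Theorem 1 of \cite{J} provides a system of equations $\DS_{\har}$, the harmonic double shuffle equations, recalled in \S\ref{s:eq}. It states that multiple harmonic values and harmonic multiple polylogarithms satisfy them, that the comparison map takes its values in $\DS_{\har}$, and that its image is a torsor under the pro-unipotent harmonic action.

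\subsection{The converse problems}

Two questions remain. Does every $p$-adic solution to $\DS_{\har}$ come from exactly one point of $\DS_0$? Which solutions are multiple harmonic values?

The closest earlier results concern formal versions of the first question. Anzawa \cite{A1,A2} proved, for $N=1$, that a conjugate of $e_1$ which satisfies the adjoint double shuffle equations and the additional ``adjoint reduction relations'' comes from $\DS_0$. Yasuda \cite{Yasuda} proved that symmetric multiple zeta values, which are the terms $l=0$ of \eqref{eq:comp}, span the multiple zeta values. Bachmann and Risan \cite{BR} study the algebra defined by the lowest weight terms of $\DS_{\har}$. Seki \cite{Seki} gives generators for finite multiple zeta values modulo arbitrary powers of $p$.

In these settings the weight defines a grading or a separated filtration. Over a fixed $p$-adic field it does not: \eqref{eq:comp} adds up infinitely many weights, and so does each harmonic shuffle equation. We argue instead by induction on the depth, using a $p$-adic difference equation. Conjugacy to $e_1$ and the reduction relations, which are hypotheses in \cite{A2}, are obtained in the course of the proof.

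\subsection{Summary of the paper}

In \S2 we write both systems as functional equations on the compact group $\Z_p\times\Z/N\Z$. They then make sense for locally analytic functions. This gives sets $\DS_0^\la$ and $\DS_{\har,q}^\la$. The first contains the summable points of $\DS_0(K)$, and its elements have Taylor expansions in $\DS_0(K)$. The second contains the summable solutions $h$ to $\DS_{\har}$ \emph{of class $q$}, that is, with $h(e_\xi)=\xi^{-q}$. The class $p^\alpha$ of $\har_{p^\alpha}$ is invertible modulo $N$.

In \S3 we answer the first question.

\begin{Main}\label{T1}\itshape
{\rm(i) (locally analytic points)} The map $\comp_q:\DS_0^\la\to\DS_{\har,q}^\la$ is bijective if and only if $q$ is invertible modulo $N$.

Assume that $q$ is invertible.

{\rm(ii) (summable points)} The map $\comp_q$ is injective on the summable points of $\DS_0(K)$. Every summable solution $h$ to $\DS_{\har}$ of class $q$ is the image of a unique $\Phi\in\DS_0^\la$. The part of $\Phi$ of depth $\leq d$ is computed from the part of $h$ of depth $\leq d$.

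{\rm(iii) (overconvergent points)} For $1<\rho\leq\infty$, the series \eqref{eq:comp} define a bijection from the group of points of $\DS_0(K)$ of radius $\rho$ to the set of all solutions to $\DS_{\har}$ of class $q$ and radius $\rho$. Thus this whole set is a torsor under the harmonic action.
\end{Main}

In \S4 we weaken the quasi-shuffle equation. One of its consequences is the \emph{antipode equation} $P\cdot S(P)=1$, where $S$ is the quasi-shuffle antipode.

\begin{Main}\label{T2}\itshape
The assertions of Theorem \ref{T1} on injectivity and bijectivity remain true if, on both sides, the quasi-shuffle equation is replaced by either of the following:

{\rm(a)} the antipode equation;

{\rm(b)} the antipode equation and the quasi-shuffle equations in which one factor has depth one.
\end{Main}

For $N=1$, by a theorem of Kawamura and Maesaka \cite{KM}, the series $\Phi$ in (b) are the elements of the Kashiwara-Vergne group which satisfy the antipode equation. So (b) is an exact harmonic form of their equations, which sharpens Theorem 2 of \cite{J}.

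In \S5 we answer the second question. We say that $h$ has \emph{top depth} $d$ if it vanishes in all depths $>d$ but not in depth $d$.

\begin{Main}\label{T3}\itshape
Let $n\geq2$.

{\rm(i) (harmonic values)} If a summable solution to $\DS_{\har}$, of any class, has top depth $n-1$, then $n$ is a power of $p$ and the solution is $\har_n$, up to a substitution $\xi\mapsto\xi^j$ in the indices. If $\mu_N$ is replaced by any abelian group, the solutions of top depth $n-1$ are likewise harmonic multiple polylogarithms.

{\rm(ii) (Frobenius)} $\Phi_{p,\alpha}$ is the only element of $\DS_0^\la$ whose image under $\comp_{p^\alpha}$ has top depth $p^\alpha-1$.

{\rm(iii) (finite values)} The finite double shuffle equations have a solution of top depth $n-1$ over a field if and only if that field has characteristic $n$. These solutions are the finite multiple polylogarithms, up to a rescaling by the weight.

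All three statements also hold for the weaker equations of Theorem \ref{T2}.
\end{Main}

We do not decide whether the series $\Phi$ in Theorem \ref{T1}(ii) is summable when $h$ is summable but of no radius $>1$. Nor do we describe the image of $\comp_q$ for non-invertible $q$.

Several tools are borrowed. The functional language is that of Ecalle's moulds \cite{Ecalle}. For the particular point $\Phi_{p,\alpha}$, formula \eqref{eq:frob} was inverted in \cite{J2}. Our difference equation is the Mellin transform of the KZ equation, studied by Markarian \cite{Markarian}. The polarity condition of \S\ref{s:fact} is modelled on Bouillot's reduction of multitangent functions \cite{Bouillot}; see also \cite{KM,A2}. The link between the antipode and the inversion of $\mathbb{P}^1$ is due to Ren \cite{Ren}.

\section{Definitions and generating functions}

We introduce three algebras of functions (\S\ref{s:alg}) and their operations (\S\ref{s:op}), we state the equations in these terms (\S\ref{s:eq}), and we give a lemma on difference equations (\S\ref{s:diff}).

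\subsection{Three algebras}\label{s:alg}

Let $G=\Z_p\times\Z/N\Z$, $G^0=\Z_p\times\{0\}$ and $\tau=(1,q)\in G$. In a polynomial or a fraction, $x\in G$ stands for its first coordinate; in $\xi^x$ it stands for the second. Put $\omega(x)=N/x$ for $x\in G^0-\{0\}$, and $\omega(x)=0$ for $x\notin G^0$. Unless otherwise stated, functions are $K$-valued and locally analytic. The reversal of a tuple $x$ is $\rev x$, and $x+u$ means that $u$ is added to every entry.

Let $W$ be the algebra of sequences of functions $P(x_1,\dots,x_d)$ on $G^d$, $d\geq0$. Let $V$ be the algebra of sequences of functions $P(z_0,\dots,z_d)$ on $G^{d+1}$, $d\geq 0$. In both cases $d$ is the depth, and the products are
\begin{align*}
(PP')(x_1,\dots,x_d)&=\sum_{i=0}^dP(x_1,\dots,x_i)P'(x_{i+1},\dots,x_d),\\
(PP')(z_0,\dots,z_d)&=\sum_{i=0}^dP(z_0,\dots,z_i)P'(z_i,\dots,z_d).
\end{align*}
The constant function $1$ in depth one is denoted by $y\in W$ and by $e\in V$. The translations of $W$ are $(t_uP)(x)=P(x-u)$. The formula $\iota(P)(z_0,\dots,z_d)=P(z_0,\dots,z_{d-1})$ defines an embedding of algebras $\iota:W\to V$.

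Let $U\subset V$ be the subalgebra of elements invariant under simultaneous translation of the $z_i$. We also write them as functions of the variables $a_i=z_{i-1}-z_i$; the product of $U$ is then given by the same formula as that of $W$. For $c\in G$, let $\Hy_c$ be the hyperplane on which the sum of the variables $a_i$ is $c$. For $P\in U$ and $\sigma\in G$, define $P^L(\sigma)=P(\sigma,\cdot)$ and $P^R(\sigma)=P(\cdot,\sigma)$ in $W$, using the variables $z_i$. Then
\begin{equation}\label{eq:LR}
(P'eP)(s,\cdot,s')=P'^L(s)\,P^R(s').
\end{equation}
In $W$ and in $U$, an element which commutes with $y$, resp.\ $e$, has constant components.

The generating function of a non-commutative series $P$ is
\[
P(z_0,\dots,z_d)=(-1)^d\sum P[e_0^{k_0}e_{\xi_1}e_0^{k_1}\cdots e_{\xi_d}e_0^{k_d}]\prod_{i=0}^dz_i^{k_i}\prod_{i=1}^d\xi_i^{\,z_{i-1}-z_i}.
\]
This embeds the algebra of summable series in $V$. It sends $-e_1$ to $e$, and $-\mathrm{ad}(e_0)^k(e_\xi)$ to $a_1^k\xi^{a_1}\in U$. Conversely, the Taylor expansions of $P\in U$ at the points with zero first coordinates define a formal series, hence coefficients $P[w]$.

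A series is of radius $\rho$ if and only if its generating functions converge, on each coset of a power of $G^0$, on the open polydisc of radius $\rho$. Since $\rho>1$, this property is preserved by products, translations, linear substitutions with integer coefficients, and divided differences.

\subsection{Coproducts, antipode and inversion}\label{s:op}

We write divided differences as
\[
P(\dots,[x_1,\dots,x_n],\dots)=\sum_{i=1}^nP(\dots,x_i,\dots)\prod_{j\neq i}\omega(x_i-x_j).
\]
They extend to locally analytic functions and satisfy the Leibniz rule. Applied to $x\mapsto\omega(\sigma-x)$, the formula gives
\begin{equation}\label{eq:omega}
\omega(\sigma-[x_1,\dots,x_n])=\prod_i\omega(\sigma-x_i).
\end{equation}

Let $W^{(2)}$ be the algebra of functions of two tuples $(A;B)$, with the product of $W$ in each tuple. Define $\Delta_{\sh}:U\to W^{(2)}$ by $\Delta_{\sh}P(A;B)=P(A\sh B)$, in the variables $a_i$. Define $\Delta:W\to W^{(2)}$ by $\Delta P(A;B)=P(A*B)$, where
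\[
xA*x'B=x(A*x'B)+x'(xA*B)+[x,x'](A*B).
\]
The terms \emph{group-like} and \emph{primitive} will refer to $\Delta_{\sh}$. The \emph{defect} of $P\in U$ is $\Delta_{\sh}P-P\otimes1-1\otimes P$. We say that $P$ is \emph{primitive on $\Hy_c$} if its defect vanishes whenever the entries of $A$ and $B$ have total sum $c$. This only depends on the restriction of $P$ to $\Hy_c$.

Put $\check P(z)=P(-z)$. Below, the sums run over all decompositions of the tuple of arguments into consecutive non-empty blocks $w_j$. For $P\in W$ let
\[
S(P)(x_1,\dots,x_n)=(-1)^n\sum P([w_d],\dots,[w_1]),\qquad \overline P(x_1,\dots,x_n)=(-1)^nP(-x_n,\dots,-x_1),
\]
and for $P\in V$ let
\[
\theta(P)(z_0,\dots,z_n)=\sum(-1)^{n-d}\check P([w_0],\dots,[w_d]).
\]
By the Leibniz rule, $\theta$ is an endomorphism of the algebra $V$. It preserves $U$ and fixes $e$. On series it is the substitution $e_0\mapsto-e_0-\sum_\xi e_\xi$, $e_\xi\mapsto e_{\xi^{-1}}$. Through $\iota$ it induces on $W$ the map $P\mapsto S(\overline P)$, also denoted by $\theta$.

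At a generic point, each of these operations involves finitely many values of $P$, and these values can be interpolated by the generating function of a non-commutative polynomial. Hence the usual Hopf algebra identities for series \cite{Hoffman} hold in $U$ and $W$. We use the following ones.
\begin{itemize}
\item $\Delta$ and $\Delta_{\sh}$ are algebra morphisms. The maps $S$ and $P\mapsto\overline P$ are commuting anti-automorphisms of order two, compatible with $\Delta$. Translations commute with $S$ and $\Delta$.
\item If $P(\emptyset)=1$ and $\Delta P=P\otimes P$, then $P\,S(P)=1$.
\item If $\Phi\in U$ is group-like, then $\Phi^{-1}(a_1,\dots,a_d)=(-1)^d\Phi(a_d,\dots,a_1)$, that is,
\begin{equation}\label{eq:inverse}
(\Phi^{-1})^L(\sigma)=\overline{\Phi^R(-\sigma)}.
\end{equation}
\item $\theta$ preserves the primitive elements of $U$. (Apply the interpolation argument to the composition of $\theta$ with Dynkin's projector.)
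\end{itemize}

\subsection{The equations}\label{s:eq}

Let $r\in\{0,1,\infty\}$. We say that $P\in W$ satisfies $(Q_r)$ if $P(\emptyset)=1$, $P\,S(P)=1$, and $\Delta P(A;B)=P(A)P(B)$ whenever $B$ has length at most $r$. Thus $(Q_\infty)$ is the quasi-shuffle equation, and $(Q_0)$, $(Q_1)$ are the variants (a), (b) of Theorem \ref{T2}. The solutions to $(Q_r)$ form a group, stable under translations and under $P\mapsto\overline P$.

For $\Phi\in U$, put
\[
\zeta_\Phi(n)=-\Phi[e_0^{n-1}e_1],\qquad c_\Phi(y)=\exp\sum_{n\geq2}\frac{(-1)^{n-1}}n\zeta_\Phi(n)y^n,\qquad F_\Phi=c_\Phi(y)\,\Phi^R(0).
\]
Then $F_\Phi$ is the generating function of Racinet's regularized series $\Phi_*$.

\begin{Definition}
(i) Let $\mathcal X_r$ be the set of group-like $\Phi\in U$ such that $\Phi[e_1]=0$, the depth one component of $\Phi$ is an even function of $a_1$, and $F_\Phi$ satisfies $(Q_r)$.

(ii) Let $\mathcal Y_{r,q}$ be the set of $H\in W$ which satisfy $(Q_r)$ and for which
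\[
\widehat H(a_0,\dots,a_d)=H(a_1+\dots+a_d,\ a_2+\dots+a_d,\ \dots,\ a_d)
\]
is primitive on $\Hy_\tau$.

(iii) Put $\DS_0^\la=\mathcal X_\infty$ and $\DS_{\har,q}^\la=\mathcal Y_{\infty,q}$.
\end{Definition}

For $\Phi\in\mathcal X_r$, evenness gives \eqref{eq:norm} and $c_\Phi(y)c_\Phi(-y)=1$. Conversely, for series evenness follows from \eqref{eq:norm}. This is known \cite{Racinet}, and we include the argument. It shows that the summable elements of $\DS_0^\la$ are exactly the summable points of $\DS_0(K)$.

\begin{Lemma}\label{l:even}
If a group-like series $\Phi$ satisfies \eqref{eq:norm} and $F_\Phi S(F_\Phi)=1$, then its depth one component $f$ is even.
\end{Lemma}

\begin{proof}
Let $g$ be the depth two component, in the variables $a_i$. For $a+b+c=0$, the equations in depth two are
\[
g(a,b)+g(b,a)=f(a)f(b),\qquad g(a,b)+g(-a,-c)=f(b)f(-c)+\omega(a)\big(f(b)-f(-c)\big).
\]
Sum the second one over the permutations of $(a,b,c)$ and use the first. With $o(a)=f(a)-f(-a)$, we get
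\[
\sum_{\rm cyc}o(b)o(c)=\sum_{\rm cyc}\omega(a)\big(o(b)+o(c)\big).
\]
Suppose $o\neq0$, and let $\lambda_ja^n$ be its lowest degree part on $\Z_p\times\{j\}$. By \eqref{eq:norm}, $n\geq1$, so the degree $n-1$ part of the right-hand side is zero. Evaluating at $(1,1,-2)\in(G^0)^3$ gives $\lambda_0(1+2(-2)^n)=0$. Taking $a\in G^0$ and $b\notin G^0$ gives $\lambda_j=0$ for $j\neq0$. This is a contradiction.
\end{proof}

We now compare (ii) with the equations $\DS_{\har}$ of \cite{J}. For $w$ as in \eqref{eq:word}, put $\gamma_j=\xi_j/\xi_{j-1}$. The harmonic quasi-shuffle equation for $h$, with $h(e_1)=1$, says that for some $q$
\begin{equation}\label{eq:flat}
h(w)=\xi_0^{-q}\,h^\flat(X^{k_1+1}\gamma_1,\dots,X^{k_d+1}\gamma_d),
\end{equation}
where $h^\flat$ is a character of the quasi-shuffle algebra built on $XK[X][\mu_N]$. For summable $h$, this last condition is $(Q_\infty)$ for
\[
H(x_1,\dots,x_d)=\sum h^\flat(X^{k_1+1}\gamma_1,\dots,X^{k_d+1}\gamma_d)\prod_jx_j^{k_j}\gamma_j^{x_j}.
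\]
We keep \eqref{eq:flat} in the variants $r=0,1$.

The harmonic shuffle equation says that the functions
\begin{equation}\label{eq:bimould}
\mathsf H\big((a_0,\xi_0),\dots,(a_d,\xi_d)\big)=\sum_{k_1,\dots,k_d}h(w)\prod_{j=1}^d(a_j+\dots+a_d)^{k_j}\qquad(a_j\in\Z_p)
\end{equation}
satisfy $\mathsf H(A\sh B)=0$ for non-empty $A,B$ when $a_0+\dots+a_d=1$. By Fourier transform in the $\xi_j$, this means that $\widehat H$ is primitive on $\Hy_\tau$. The equation is usually written in the equivalent form $\mathsf H(u,A\sh B)=(-1)^{|A|}\mathsf H(\rev A,u,B)$, where $u$ is a letter (see \cite{Schocker} for the equivalence). For $N=1$ and indices $n_j=k_j+1$, extracting coefficients gives the familiar relation
\[
h(\mathbf n\sh\mathbf n')=(-1)^{n_1+\dots+n_d}\sum_{l_1,\dots,l_d\geq0}\ \prod_j\binom{n_j+l_j-1}{l_j}\,h(n_d+l_d,\dots,n_1+l_1,\mathbf n').
\]

Finally, the generating function of \eqref{eq:comp} is
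\begin{equation}\label{eq:comp2}
\comp_q(\Phi)=(\Phi^{-1}e\Phi)(\tau,\cdot,0)=(\Phi^{-1})^L(\tau)\,\Phi^R(0).
\end{equation}
This defines $\comp_q$ on $\mathcal X_r$.

\subsection{Difference equations}\label{s:diff}

A function of $d\geq2$ variables is called \emph{split} if it has the form $P'(a_1,\dots,a_{d-1})+P''(a_2,\dots,a_d)$, that is, $P'e+eP''$. Equivalently, all its mixed differences in $(a_1,a_d)$ vanish. In that case $P'$ and $P''$ can be obtained from it by setting variables equal to $0$ and subtracting.

\begin{Lemma}\label{l:diff}
Let $q$ be invertible.

(i) A function which is $\tau$-periodic in one variable does not depend on that variable.

(ii) A split function which vanishes on $\Hy_c$ and on $\Hy_{c+\tau}$ is zero.

(iii) For every function $g$ on $G^d$, $d\geq1$, there is a function $\ell$ with $\ell(x+\tau)-\ell(x)=g(x)$. If $g$ is of radius $\rho$, one can choose $\ell$ of radius $\rho$.
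\end{Lemma}

\begin{proof}
(i) Since $p\nmid N$, the subgroup $\Z\tau$ is dense in $G$.

(ii) Given $a_2,\dots,a_d$, choose $a_1$ so that $a\in\Hy_c$, and compare with the point where $a_d$ is replaced by $a_d+\tau$. We see that $P''$ is periodic in $a_d$. By (i), the split function does not depend on $a_d$. As it vanishes on $\Hy_c$, it is zero.

(iii) In the coordinates $(x_1,x_2-x_1,\dots,x_d-x_1)$, only the first variable $z$ is shifted. Let $M$ be a positive multiple of $N$, so that $M\tau=(M,0)$. It suffices to solve $\ell_1(z+M\tau)-\ell_1(z)=g(z)$ and to put $\ell(z)=\sum_{0\leq i<M}\ell_1(z+i\tau)$. For $g=z^j$, a solution is $M^jB_{j+1}(z/M)/(j+1)$, where $B_{j+1}$ is the Bernoulli polynomial. Bernoulli numbers have absolute value at most $p$. So on a disc of radius $\rho_0\geq|M|$, this solution has norm at most $p(j+1)\rho_0^{j+1}/|M|$.

If $g$ is of radius $\rho$, take $M=N$ and sum over the monomials. In general, $g$ is analytic on the cosets of $(p^nG^0)^d$ for some $n$. Take $M=Np^{n+1}$ and apply the same formula to the expansion of $g$ around one point of each coset of $(p^{n+1}G^0)^d$.
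\end{proof}

\section{Around the harmonic double shuffle equations}

We first study injectivity (\S\ref{s:inj}). We then factorize a solution $H$ (\S\ref{s:fact}), which extends $\widehat H$ from $\Hy_\tau$ to an element $\Psi\in U$. We propagate the shuffle equation to two further hyperplanes (\S\ref{s:three}), deduce that $\Psi$ is conjugate to $e$ (\S\ref{s:conj}), and recover the quasi-shuffle equation (\S\ref{s:stuffle}). In view of \S4, we allow any $r\in\{0,1,\infty\}$.

\subsection{The comparison map and its injectivity}\label{s:inj}

\begin{Proposition}\label{p:inj}
The map $\comp_q$ sends $\mathcal X_r$ to $\mathcal Y_{r,q}$ and preserves radius $\rho$. It is injective if and only if $q$ is invertible.
\end{Proposition}

\begin{proof}
(a) The element $\Phi^{-1}e\Phi$ is primitive, and it agrees with $\widehat{\comp_q(\Phi)}$ on $\Hy_\tau$. By \eqref{eq:inverse} and $c_\Phi(-y)c_\Phi(y)=1$, we have $\comp_q(\Phi)=t_\tau(\overline{F_\Phi})\,F_\Phi$, which satisfies $(Q_r)$. This gives the first assertion, which for $r=\infty$ is that of \cite{J}.

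(b) Let $q$ be invertible. Suppose that two distinct elements of $\mathcal X_r$ have the same image, and let $\varphi$ be their difference in the least depth $d$ where they differ. Then $\varphi$ is primitive and $[e,\varphi]$ vanishes on $\Hy_\tau$. We claim that it also vanishes on $\Hy_0$; this is a form of Goncharov's dihedral symmetry \cite{Goncharov}. For $d=1$ it is the evenness of $\varphi$.

Let $d\geq2$ and $g=\varphi^R(0)$. The antipode equation gives $g(\rev x)=(-1)^{d-1}g(x)$. For $x\in G^{d-1}$ and $u\in G$, the shuffle equation with the one-letter word $u$ reads
\[
\delta(x,u):=\sum_{i=1}^{d-1}g(x_1+u,\dots,x_i+u,x_i,\dots,x_{d-1})=-g(x+u,u).
\]
Reversing each term gives $\delta(x,u)=(-1)^{d-1}\delta(\rev x+u,-u)$. Hence $g(x+u,u)=g(-u,x)$. In the variables $z_i$ this is $\varphi(x,0,-u)=\varphi(-u,x,0)$, which proves the claim.

Now $[e,\varphi]$ is split, so it is zero by Lemma \ref{l:diff}(ii), and $\varphi$ is constant. Therefore $\varphi=0$: by primitivity if $d\geq2$, and by $\Phi[e_1]=0$ if $d=1$. This is a contradiction.

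(c) Let $m=\gcd(q,N)>1$. Let $v$ be $m$ times the indicator function of $\Z_p\times m\Z/N\Z$, placed in depth one, and let $\Phi=\exp(e)\exp(-v)\in U$. Then $c_\Phi=1$ and $F_\Phi=\exp(y)\exp(-v)$ in $W$. The divided differences of $y$ and $v$ vanish, so $\Phi\in\mathcal X_\infty$. Since $t_\tau v=v$, we get $\comp_q(\Phi)=1$, whereas $\Phi\neq1$.
\end{proof}

Until the end of \S4, $q$ is invertible and $H\in\mathcal Y_{r,q}$ is fixed.

\subsection{A factorization}\label{s:fact}

We consider families $P(\sigma)$, $\sigma\in G$, with constant term $1$, whose components are functions of $(\sigma,x_1,\dots,x_d)$ defined at least when $\sigma\neq x_i$ for all $i$. A family is \emph{regular} if its components are locally analytic on $G\times G^d$. A regular family is \emph{covariant} if $P(\sigma)=t_\sigma P(0)$. A family is \emph{polar} if its components of positive depth are finite sums of terms
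\begin{equation}\label{eq:polar}
b(x_1,\dots,x_d)\prod_{i\in I}\omega(\sigma-x_i),\qquad I\neq\emptyset,\quad b\text{ locally analytic}.
\end{equation}
We use the same words for $W^{(2)}$, and for its quotient $W^{(2)}_r$ in which only the components with $|B|\leq r$ are kept.

Polar families form a group, stable under conjugation by elements independent of $\sigma$. If $Q$ is polar, so are $\Delta Q(\sigma)$ and $\theta(Q(-\sigma))$, by \eqref{eq:omega} and the Leibniz rule. A sum of terms \eqref{eq:polar} which extends to a locally analytic function is zero. Indeed, on each coset of $G^0$ it is a rational function of $\sigma$ which has no pole and vanishes at infinity.

The basic polar family is $T(\sigma)=1+\omega(\sigma-x_1)$. By \eqref{eq:omega},
\[
\Delta T=T\otimes T,\qquad\theta(T(-\sigma))=T(\sigma)^{-1}.
\]

\begin{Definition}
A \emph{factorization} of $H$ is a pair $(L,R)$ of regular families such that
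\[
L(\sigma+\tau)R(\sigma)=t_\sigma H\qquad\text{and}\qquad Q(\sigma):=R(\sigma)T(\sigma)L(\sigma)\ \text{ is polar}.
\]
Factorizations in $W^{(2)}_r$ are defined in the same way, with $T\otimes T$ in place of $T$.
\end{Definition}

\begin{Proposition}\label{p:fact}
(i) $H$ has a covariant factorization, which is of radius $\rho$ if $H$ is.

(ii) If $(L,R)$ is a factorization of an element of $W$ or $W_r^{(2)}$, then the other ones are the pairs $(L\kappa^{-1},\kappa R)$, with $\kappa$ independent of $\sigma$ and of constant term $1$.
\end{Proposition}

\begin{proof}
(i) Suppose that $L$ and $R$ are known in depth $<d$. The depth $d$ component of $RTL$ is the sum of $L_d+R_d$, of known locally analytic terms, and of known terms $b_i(\sigma,x)\omega(\sigma-x_i)$. Subtracting $\sum_ib_i(x_i,x)\omega(\sigma-x_i)$ from the known terms leaves a locally analytic function $C_d$. The two conditions become
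\begin{align*}
R_d(\sigma)&=-L_d(\sigma)-C_d(\sigma),\\
L_d(\sigma+\tau)-L_d(\sigma)&=t_\sigma H_d+C_d(\sigma)-\sum_{0<i<d}L_i(\sigma+\tau)R_{d-i}(\sigma).
\end{align*}
The last right-hand side is a function of $x-\sigma$. By Lemma \ref{l:diff}(iii), there is a solution $L_d$ which is a function of $x-\sigma$.

(ii) These pairs are factorizations. Given another one $(L',R')$, we may thus assume that $L'(0)=L(0)$. Let $\ell$ and $\ell'$ be the components of $L'-L$ and $R'-R$ in the least total depth where one of them is non-zero. Then $\ell+\ell'$ is locally analytic and is a sum of terms \eqref{eq:polar}, so it is zero. Also $\ell(\sigma+\tau)+\ell'(\sigma)=0$. Hence $\ell$ is periodic in $\sigma$, and $\ell=\ell(0)=0$. This is a contradiction.
\end{proof}

A covariant factorization can be written $(L,R)=(Z'^L,Z^R)$ with $Z,Z'\in U$. Put
\[
\Psi=Z'eZ\in U.
\]
By \eqref{eq:LR}, $\Psi(s,\cdot,s')=L(s)R(s')$. So $\Psi$ does not depend on the factorization, and it agrees with $\widehat H$ on $\Hy_\tau$. Let $\Omega\in V$ be the function $\omega(\sigma-z_0)$ in depth zero, where we allow the pole at $z_0=\sigma$. The terms $b_i(x_i,x)$ in the proof above are $Z(x_1,\dots,x_i)Z'(x_i,\dots,x_d)$. Therefore
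\begin{equation}\label{eq:Q}
\iota Q(\sigma)=1+Z\,\Omega\,Z'e.
\end{equation}

\subsection{From one hyperplane to three}\label{s:three}

Since $\widehat H$ is primitive on $\Hy_\tau$, it satisfies $\widehat H(a_0,\dots,a_d)=(-1)^d\widehat H(a_d,\dots,a_0)$ there. This means $\overline H=t_{-\tau}H$. With the antipode equation, we obtain $\theta(t_\sigma H)=(t_{-\sigma-\tau}H)^{-1}$.

For a covariant factorization $(L,R)$, put
\[
L^\theta(\sigma)=\theta(R(-\sigma))^{-1},\qquad R^\theta(\sigma)=\theta(L(-\sigma))^{-1}.
\]
Then
\begin{equation}\label{eq:Qtheta}
L^\theta(\sigma+\tau)R^\theta(\sigma)=\theta(t_{-\sigma-\tau}H)^{-1}=t_\sigma H,\qquad R^\theta TL^\theta=\theta(Q(-\sigma))^{-1}.
\end{equation}
So $(L^\theta,R^\theta)$ is again a covariant factorization. By Proposition \ref{p:fact}(ii), and because this operation is an involution,
\begin{equation}\label{eq:kappa}
(L^\theta,R^\theta)=(L\kappa^{-1},\kappa R),\qquad\theta(\kappa)\kappa=1,
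\end{equation}
with $\kappa$ invariant under translations. The covariant factorization $(L\kappa^{-1/2},\kappa^{1/2}R)$ is then fixed by the involution.

For $P\in U$, let $\partial P$ be the product of $P$ by the first coordinate of $a_1+\dots+a_d$. Let $\underline P$ be equal to $NP$ where $a_1+\dots+a_d\in G^0$, and to $0$ elsewhere. Both operations are compatible with $\Delta_{\sh}$, and $\partial$ is a derivation.

\begin{Lemma}\label{l:C}
There is $C\in U$ with constant term $1$ such that
\begin{equation}\label{eq:C}
\partial C=\underline\Psi\,C-C\,\underline e,\qquad\theta(\Psi)=C^{-1}\Psi C.
\end{equation}
\end{Lemma}

\begin{proof}
Use a factorization fixed by the involution, so that $Q(\sigma)\,\theta(Q(-\sigma))=1$. By \eqref{eq:omega}, $\theta$ sends $\omega(-\sigma-z_0)$ to $-\Omega(1+e\Omega)^{-1}$. Substituting \eqref{eq:Q} and cancelling $e$ on the right, we find
\[
Z\Omega Z'=(1+Z\Omega Z'e)\,\theta(Z)\,\Omega(1+e\Omega)^{-1}\theta(Z').
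\]
With $C=Z^{-1}\theta(Z)$ and $C'=Z'\theta(Z')^{-1}$, this becomes $\Omega C'-C\Omega=\Omega(\Psi C-C'e)\Omega$. At the point $(z_0,\dots,z_d)$, it reads
\[
\omega(\sigma-z_0)\,C'-\omega(\sigma-z_d)\,C=\omega(\sigma-z_0)\,\omega(\sigma-z_d)\,(\Psi C-C'e).
\]
If $z_0-z_d\notin G^0$, taking $\sigma$ in the coset of $z_0$ and then in that of $z_d$ gives $C'=C=0$. If $z_0-z_d\in G^0$, we get $(\sigma-z_d)C'-(\sigma-z_0)C=N(\Psi C-C'e)$. Hence $C'=C$ and $(z_0-z_d)C=N(\Psi C-Ce)$. These two cases give the first formula. Finally, $C'=C$ gives $\theta(\Psi)=\theta(Z')e\,\theta(Z)=C^{-1}Z'eZC$.
\end{proof}

\begin{Proposition}\label{p:three}
If $\Psi$ is primitive in all depths $<D$, then its component of depth $D$ is primitive on $\Hy_\tau$, $\Hy_0$ and $\Hy_{-\tau}$.
\end{Proposition}

\begin{proof}
Let $E$ be the defect of that component. It vanishes on $\Hy_\tau$ by the hypothesis on $H$.

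Put $M=\Delta_{\sh}C-C\otimes C$. The first formula of \eqref{eq:C} gives, modulo total depth $>D$,
\[
\partial M\equiv(\underline\Psi\otimes1+1\otimes\underline\Psi)M-M(\underline e\otimes1+1\otimes\underline e)+\underline E.
\]
By continuity, $\partial$ is injective in positive depth. So $M$ vanishes in depth $<D$ by induction, and $\underline E=\partial M_D$. Thus $E$ vanishes on $\Hy_0$.

Since $C$ is group-like in depth $<D$ and $\Psi$ has no constant term, the defect of $C^{-1}\Psi C$ in depth $D$ is $E$. Since $\theta$ preserves primitive elements, the defect of $\theta(\Psi)$ in depth $D$ is $\check E$. The second formula of \eqref{eq:C} gives $E=\check E$. Thus $E$ vanishes on $\Hy_{-\tau}$.
\end{proof}

\subsection{The shuffle equation}\label{s:conj}

\begin{Lemma}\label{l:key}
Let $P$ be a split function of $D\geq2$ variables which is primitive on $\Hy_{-\tau}$, $\Hy_0$ and $\Hy_\tau$. Then $P=[e,\varphi]$ with $\varphi$ primitive. If $P$ is of radius $\rho$, one can choose $\varphi$ of radius $\rho$.
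\end{Lemma}

\begin{proof}
For $u\in G$, the formula $(I_uP)(A)=P(u\sh A)$ defines a derivation of $U$ with $I_ue=1$. Write $P=P'e+eP''$ and $v=P'+P''$. Then
\begin{equation}\label{eq:I}
I_uP=(I_uP')\,e+e\,(I_uP'')+v.
\end{equation}
By hypothesis, this vanishes when $u+a_1+\dots+a_{D-1}\in\{0,\pm\tau\}$.

(a) We show that $I_uP=0$ for all $u$. If $D=2$, then $I_uP(a)=v(u)+v(a)$. So $v$ is periodic, hence constant, hence zero.

Let $D\geq3$ and $u=-(a_1+\dots+a_{D-1})$. Evaluate \eqref{eq:I} at the four points obtained by adding $0$ or $\tau$ to $a_1$, and $0$ or $-\tau$ to $a_{D-1}$. All four values are zero. In their alternating sum the first two terms of \eqref{eq:I} cancel, because they do not depend on $a_{D-1}$, resp.\ $a_1$. So the mixed $\tau$-difference of $v$ in $(a_1,a_{D-1})$ vanishes. Applying Lemma \ref{l:diff}(i) twice shows that $v$ is split. Now, for every $u$, the function $I_uP$ is split and vanishes on $\Hy_{-u}$ and $\Hy_{\tau-u}$. It is zero by Lemma \ref{l:diff}(ii).

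(b) For $M\in U$ of a given depth, let $\pi(M)=\sum_{j\geq0}(-1)^jI_0^j(M)\,e^j/j!$. Since $I_0$ is a derivation with $I_0e=1$, we have
\[
I_0\pi=0,\qquad\pi(Me)=0,\qquad\pi([e,M])=[e,\pi(M)].
\]
By (a), $P=\pi(P)=\pi(ve+[e,P''])=[e,\varphi]$, where $\varphi=\pi(P'')$. We have $I_0\varphi=0$, and this formula for $\varphi$ preserves the radius.

(c) Let $J$ be the defect of $\varphi$. The defect of $P$ is $[e\otimes1+1\otimes e,J]$. Suppose that $J\neq0$, and take a non-zero component $J_{m,n}$ with $m$ minimal; here $m,n\geq1$. The component $(m,n+1)$ of the defect of $P$ is
\[
J_{m,n}(A;b_1,\dots,b_n)-J_{m,n}(A;b_0,\dots,b_{n-1}).
\]
For fixed $A$, this is a split function of the $b_i$ which vanishes on two hyperplanes differing by $\tau$. So it is zero, and $J_{m,n}(A;B)$ does not depend on $B$. Taking $B=(0,\dots,0)$ gives $J_{m,n}(A;B)=I_0^n\varphi(A)/n!=0$. This is a contradiction.
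\end{proof}

\begin{Proposition}\label{p:Phi}
There is a group-like $\Phi\in U$ with $\Phi[e_1]=0$ and $\Psi=\Phi^{-1}e\Phi$. The pair $((\Phi^{-1})^L,\Phi^R)$ is a factorization of $H$, and the depth one component of $\Phi$ is even. If $H$ is of radius $\rho$, so is $\Phi$.
\end{Proposition}

\begin{proof}
Let $D\geq2$. Suppose that we have a group-like $\Phi'$ such that $M=\Phi'\Psi\Phi'^{-1}$ is equal to $e+P$ modulo depth $>D$, with $P$ of depth $D$. For $D=2$ we take $\Phi'=1$. Then $\Psi$ is primitive in depth $<D$, and its defect in depth $D$ is that of $P$. By Proposition \ref{p:three}, $P$ is primitive on the three hyperplanes.

Write $M(s,s')$ for $M(s,\cdot,s')\in W$. By \eqref{eq:LR}, it is the product of an invertible element depending on $s$ and of one depending on $s'$. Hence $M(s,s')=M(s,0)M(0,0)^{-1}M(0,s')$. In the lowest positive depth this gives
\[
P(s,x,s')=P(s,x,0)-P(0,x,0)+P(0,x,s').
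\]
Varying $s$ or $s'$ alone means varying $a_1$ or $a_D$ alone, so $P$ is split. By Lemma \ref{l:key}, $P=[e,\varphi]$ with $\varphi$ primitive of depth $D-1$. Then $\exp(\varphi)\Phi'$ satisfies the assumption for $D+1$. These products converge for the depth filtration. We multiply the limit on the left by $\exp(\lambda e)$, with $\lambda\in K$ chosen so that $\Phi[e_1]=0$. All steps preserve the radius.

We have $(\Phi^{-1})^L(s)\Phi^R(s')=L(s)R(s')$ for all $s,s'$. So the two pairs differ by a factor $\kappa$ independent of $\sigma$, and the first pair is a factorization. If $f$ is the depth one component of $\Phi$, polarity in depth one says that $f(x-\sigma)-f(\sigma-x)=0$.
\end{proof}

\subsection{The quasi-shuffle equation}\label{s:stuffle}

From now on, $(L,R)=((\Phi^{-1})^L,\Phi^R)$. For a polar family, let $\Res$ denote $1/N$ times the sum of its residues at all $\sigma\in G$. On a term \eqref{eq:polar}, it gives $b$ if $|I|=1$ and $0$ otherwise. So $\Res$ turns products of polar families into sums. It commutes with the linear operations which do not involve $\sigma$. By \eqref{eq:Q}, we have $\iota\Res Q=\Phi\Phi^{-1}e$, that is,
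\begin{equation}\label{eq:res}
\Res Q=y.
\end{equation}

\begin{Proposition}\label{p:stuffle}
The element $F=F_\Phi$ satisfies $\Delta F=F\otimes F$ in $W_r^{(2)}$.
\end{Proposition}

\begin{proof}
We may assume $r\in\{1,\infty\}$.

(a) In $W_r^{(2)}$, both $(\Delta L,\Delta R)$ and $(L\otimes L,R\otimes R)$ are factorizations of $H\otimes H$. By Proposition \ref{p:fact}(ii),
\[
\Delta R=J\,(R\otimes R),\qquad\Delta Q=J\,(Q\otimes Q)\,J^{-1},
\]
with $J$ independent of $\sigma$. By covariance, $J$ is invariant under simultaneous translation of all its variables. By \eqref{eq:res}, it commutes with $y\otimes1+1\otimes y$.

(b) We claim that the components of $J$ are constant. Subtract from each one its value at the origin; this preserves the two properties just stated. Suppose that a non-zero component $J_{m,n}$ remains, and choose it with $n$ minimal for its value of $m+n$. The commutation relation in bidegree $(m+1,n)$ shows that $J_{m,n}(A;B)=j(B)$ does not depend on $A$. If $n\leq1$, then $j$ is constant by translation invariance. If $n\geq2$, then $r=\infty$, and the relation in bidegree $(m,n+1)$ at $A=(0,\dots,0)$ gives $j(b_1,\dots,b_n)=j(b_0,\dots,b_{n-1})$. So $j$ is constant again. In both cases $j=0$, a contradiction.

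(c) It follows that $\Delta F\cdot(F\otimes F)^{-1}$ has constant components. Suppose that it is not $1$, and let $n$ be the least total depth in which $\Delta F\neq F\otimes F$. In that depth the difference has constant components. Write $y_i$ for the letter $X^i$, and $F[\cdot]$ for the Taylor coefficients of $F$. The constants in question are then
\begin{equation}\label{eq:const}
F[y_1^{n-i}*y_1^{i}]-F[y_1^{n-i}]\,F[y_1^{i}],\qquad i\leq r.
\end{equation}
We conclude by the usual argument with Newton's identity
\[
n\,y_1^n=\sum_{i=1}^n(-1)^{i-1}\,y_1^{n-i}*y_i.
\]
We have $F[y_i]=\zeta_\Phi(i)$, and $\sum_mF[y_1^m]y^m=c_\Phi(y)$ because $\Phi[e_1^m]=0$ for $m\geq1$. The definition of $c_\Phi$ therefore gives
\[
nF[y_1^n]=\sum_{i=1}^n(-1)^{i-1}F[y_1^{n-i}]\,F[y_i].
\]
For $i\geq2$, the pair $(y_1^{n-i},y_i)$ has total depth $<n$, so $F$ is multiplicative on it. Comparing the two identities, $F$ is also multiplicative on $(y_1^{n-1},y_1)$. Hence $F[w*y_i]=F[w]F[y_i]$ for every word $w$ in the $y_j$ such that the total weight is at most $n$. Each $y_1^m$ is a polynomial in the $y_j$ for the product $*$, so all the numbers \eqref{eq:const} vanish. This is a contradiction.
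\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $r=\infty$. By Propositions \ref{p:Phi} and \ref{p:stuffle}, $\Phi$ belongs to $\DS_0^\la$ and $\comp_q(\Phi)=H$. With Proposition \ref{p:inj}, this proves (i) and the bijection in (iii). The part of $H$ of depth $\leq d$ determines $\Psi$ in depth $\leq d+1$, hence $\Phi$ in depth $\leq d$. Together with \S\ref{s:eq}, this gives (ii).

By Racinet's theorem \cite{Racinet}, $\DS_0(K)$ is a group for the Ihara product. In the variables $a_i$, this product is
\[
(g\circ f)(A)=\sum_{A=B_0B_1\cdots B_d}g(B_0)\,f(s_1,\dots,s_d)\prod_{j=1}^d(g^{-1}eg)(B_j),
\]
where $s_j$ is the sum of the entries of $B_j$. So the product preserves radius $\rho$, and so does the inverse, by induction on the depth. The harmonic action is characterized by $g\circ_{\har}\comp_q(f)=\comp_q(g\circ f)$ \cite{J}. By the bijection, it is simply transitive on the solutions of class $q$ and radius $\rho$.
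\end{proof}

\section{Around the Kashiwara-Vergne equations}

We recall the meaning of the cases $r=0,1$ (\S4.1) and we finish the proof in these cases (\S4.2).

\subsection{Review}

Let $N=1$. Kawamura and Maesaka \cite{KM} prove that a group-like series satisfying \eqref{eq:norm} defines an element of the Kashiwara-Vergne group $\KRV_2$ of \cite{AT} if and only if it satisfies the regularized quasi-shuffle equations in which one factor has depth one. By Lemma \ref{l:even}, the summable elements of $\mathcal X_1$ are therefore the summable elements of $\KRV_2$ which satisfy the antipode equation.

For a Lie series $\varphi$ without terms of weight $<3$, Ren \cite{Ren} proves that the linearized antipode equation is equivalent to
\[
[\varphi(e_0,e_1),e_0]+[\varphi(e_\infty,e_1),e_\infty]=0,\qquad e_\infty=-e_0-e_1.
\]
This is the symmetric form of the first Kashiwara-Vergne equation; see \cite[\S7]{KM} for the group version. These results explain the meaning of Theorem \ref{T2}, but are not used in its proof.

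\subsection{The antipode equation}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{p:inj}, \ref{p:Phi} and \ref{p:stuffle}, it remains to show that $F_\Phi S(F_\Phi)=1$. Apply \eqref{eq:kappa} to $(L,R)=((\Phi^{-1})^L,\Phi^R)$. By \eqref{eq:Qtheta},
\[
\theta(Q(-\sigma))^{-1}=\kappa\,Q(\sigma)\,\kappa^{-1}.
\]
Both inversion and $\sigma\mapsto-\sigma$ change the sign of $\Res$, and $\theta(y)=y$. So \eqref{eq:res} gives $y=\kappa y\kappa^{-1}$, whence $\kappa\in1+yK[[y]]$. Then $\theta(\kappa)=\kappa$, and $\theta(\kappa)\kappa=1$ forces $\kappa=1$.

By \eqref{eq:inverse}, $R^\theta(\sigma)=S(R(\sigma))^{-1}$. Hence $R\,S(R)=1$, and $F_\Phi S(F_\Phi)=c_\Phi(y)c_\Phi(-y)=1$.
\end{proof}

\begin{Remark}
Since $\kappa=1$, Lemma \ref{l:C} holds with the group-like element $C=\Phi^{-1}\theta(\Phi)$. In terms of series, its first formula reads
\[
e_0+\sum_\xi(\Phi^{-1}e_1\Phi)^{(\xi)}=C\Big(e_0+\sum_\xi e_\xi\Big)C^{-1}.
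\]
So for every $N$, the harmonic shuffle and antipode equations already produce a special automorphism.
\end{Remark}

\section{Solutions of bounded depth and finite multiple polylogarithms}

We solve the antipode equation in bounded depth (\S5.1), then we impose the shuffle equation (\S5.2). In this section $K$ is an arbitrary field unless otherwise stated.

\subsection{The antipode equation in bounded depth}

Let $\mathfrak a$ be a commutative $K$-algebra, not necessarily unital, and let $\mathfrak a^+=K\oplus\mathfrak a$. A \emph{series} is now a family of multilinear forms on the $\mathfrak a^d$, $d\geq0$. The product and $S$ are given by the formulas for $W$, where $[u_1,\dots,u_n]$ means the product in $\mathfrak a$. If $\lambda:\mathfrak a\to K$ is linear and multiplicative, then $S(1+\lambda)=(1+\lambda)^{-1}$. The next proof uses left quotients, as in Cohn's theory of factorization in free algebras \cite{Cohn}.

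\begin{Lemma}\label{l:prod}
Let $H$ be a series of top depth $d$ with $H(\emptyset)=1$ and $H\,S(H)=1$. Then $H=(1+\lambda_d)\cdots(1+\lambda_1)$, where the $\lambda_m$ are non-zero multiplicative linear forms.
\end{Lemma}

\begin{proof}
We use induction on $d$, and may assume $d\geq1$. Let $\mathcal P_j$ be the space of series which vanish in depth $>j$. For $u,v\in\mathfrak a$, put
\[
(\partial_uP)(w)=P(u,w),\qquad(D_{u,v}P)(w)=P(u,v,w)+P(uv,w),\qquad P_u(w)=P(w,u).
\]
In the formula for $S$, distinguish whether or not the first letter forms a block by itself. This gives $\partial_uS(\mathcal P_j)\subset S(\mathcal P_j)$ and $D_{u,v}S(P)=-\partial_vS(P_u)$. Thus $D_{u,v}S(\mathcal P_j)\subset S(\mathcal P_{j-1})$. Moreover,
\[
\partial_u(PH^{-1})=\big(\partial_uP-P(\emptyset)\,\partial_uH\big)H^{-1},
\]
so $\mathcal P_{d-1}H^{-1}$ is stable under the $\partial_u$ and the $D_{u,v}$.

The space $\mathcal P_{d-1}H^{-1}\cap S(\mathcal P_j)$ is non-zero for $j=d$, since it contains all the $\partial_u(H^{-1})$. Take a non-zero element $\phi$ of it, with $j$ minimal. All $D_{u,v}$ kill $\phi$. So there is a non-zero linear form $\lambda$ on $\mathfrak a^+$ with $\phi(u_1,\dots,u_l)=(-1)^l\lambda(u_1\cdots u_l)$ for all $l\geq0$. Then $(\phi H)(w)=\lambda(g(w))$, where $g(w)\in\mathfrak a^+$ is defined by
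\[
g(\emptyset)=1,\qquad g(u,w)=H(u,w)-u\,g(w).
\]
We have $\phi H\in\mathcal P_{d-1}$, and $g(u,w)=-u\,g(w)$ when $w$ has length $d$. Hence $\lambda$ vanishes on the ideal $I$ generated by the $g(w)$ with $w$ of length $d$. In particular $I\neq\mathfrak a^+$.

Fix $w$ of length $d-1$ with $H(\cdot,w)\neq0$. In $\mathfrak a^+/I$ we have $u\,g(w)=H(u,w)\in K$ for all $u\in\mathfrak a$. So $g(w)$ is invertible there, and the image of $\mathfrak a$ is the line spanned by its inverse. This image is an ideal containing a unit, so $\mathfrak a^+/I=K$. After rescaling, $\lambda$ is therefore a character which is non-zero on $\mathfrak a$, and $\phi=(1+\lambda)^{-1}$. Thus $H=(1+\lambda)\,\phi H$, where $\phi H$ has top depth $d-1$ and satisfies the antipode equation.
\end{proof}

\subsection{Characterization of harmonic and finite multiple polylogarithms}

We replace $\mu_N$ by an abelian group $\Gamma$, and $\xi_0^{-q}$ in \eqref{eq:flat} by $\chi(\xi_0)$, where $\chi:\Gamma\to K^\times$ is a character. Thus $h^\flat$ is a series over $\mathfrak a=XK[X][\Gamma]$, with constant term $1$. We impose the shuffle equation on the functions \eqref{eq:bimould} for $a_0+\dots+a_d=t$, in one of two situations.
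\begin{itemize}
\item $t=1$, the field $K$ is $p$-adic, and $h$ is summable for each fixed $(\xi_0,\dots,\xi_d)$. This is the harmonic shuffle equation.
\item $t=0$, the field $K$ is arbitrary, and the $a_j$ are formal variables. This is the finite, or linear, shuffle equation.
\end{itemize}

\begin{Proposition}\label{p:class}
Let $n\geq2$. Suppose that $h$ has top depth $n-1$ and satisfies this shuffle equation and the antipode equation. Then there are $c\in K^\times$ and a character $\nu:\Gamma\to K^\times$ such that $nc=t$, the integers $1,\dots,n-1$ are non-zero in $K$, and
\begin{equation}\label{eq:class}
h(w)=\sum_{n=m_0>m_1>\dots>m_d>m_{d+1}=0}\ \prod_{j=0}^d\nu(\xi_j)^{m_j-m_{j+1}}\prod_{j=1}^d(cm_j)^{-k_j-1}.
\end{equation}
If $t=1$, then $n$ is a power of $p$. If $t=0$, then $n$ is the characteristic of $K$. Conversely, under these conditions, \eqref{eq:class} satisfies the shuffle and quasi-shuffle equations.
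\end{Proposition}

\begin{proof}
By Lemma \ref{l:prod}, $h^\flat=(1+\lambda_{n-1})\cdots(1+\lambda_1)$. Since $\mathfrak a^2=X\mathfrak a$, we have $\lambda_m(X)\neq0$. Hence $\lambda_m(X^k\gamma)=s_m^{-k}\chi_m(\gamma)$, with $s_m\in K^\times$ and $\chi_m$ a character. If $t=1$, summability in depth $n-1$ gives $|s_m|>1$.

Put $\chi_0=1$, $\chi_n=\chi$ and $\nu_i=\chi_i/\chi_{i-1}$. In depth $n-1$, number the letters of \eqref{eq:bimould} from the right as $(b_1,\eta_1),\dots,(b_n,\eta_n)$. Then
\[
\mathsf H=\prod_{i=1}^n\nu_i(\eta_i)\prod_{m=1}^{n-1}\frac1{s_m-b_1-\dots-b_m}.
\]
Consider the shuffle of one letter $(\beta,\eta)$ with the letters $(b_i,\eta_i)$, $1\leq i\leq n-1$, where $\beta=t-\sum_{i<n}b_i$. The shuffle equation is an identity of rational functions of $b_1,\dots,b_{n-1}$, with $n$ terms. The term with $\beta$ in position $1$ has a pole along $\beta=s_1$. The only other term which can have this pole is the one with $\beta$ in position $n$. Hence $s_{n-1}=t-s_1$, and the cancellation of the two residues gives
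\[
\frac{\nu_1(\eta)\prod_{i<n}\nu_{i+1}(\eta_i)}{\prod_{m=1}^{n-2}(s_{m+1}-s_1-b_1-\dots-b_m)}=\frac{\nu_n(\eta)\prod_{i<n}\nu_i(\eta_i)}{\prod_{m=1}^{n-2}(s_m-b_1-\dots-b_m)}.
\]
So $s_{m+1}=s_m+s_1$, and all $\nu_i$ are equal to one character $\nu$. With $c=s_1$, we get $s_m=mc$, $nc=t$ and $\chi_m=\nu^m$. This is \eqref{eq:class}.

If $t=0$, then $n$ is the least positive integer which is zero in $K$. If $t=1$, then $|m|>|n|$ for $0<m<n$, which holds exactly when $n$ is a power of $p$.

The converse is the elementary part of \cite{J}, and we recall the argument. The quasi-shuffle equation is clear. Up to a scalar, each term of $\mathsf H$ is $\prod_{j=1}^d(\beta_j+\dots+\beta_d)^{-1}$, where $\beta_j=c(m_j-m_{j+1})-a_j$ and $\sum_j\beta_j=0$. This function of independent variables $\beta_j$ is the product of $\beta_0+\dots+\beta_d$ by the group-like function $\prod_{j=0}^d(\beta_j+\dots+\beta_d)^{-1}$. So its shuffle sums vanish when $\sum_j\beta_j=0$.
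\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Statements (i) and (iii) are the cases $t=1$ and $t=0$ of Proposition \ref{p:class}.

For (ii), let $\Phi\in\mathcal X_0$ be such that $H=\comp_{p^\alpha}(\Phi)$ has top depth $n-1$, where $n=p^\alpha$. We first check that $H$ comes from a summable family. Let $\mathfrak a$ be the space of finitely supported distributions on $G$, that is, of finite combinations of derivatives at points. Give it the product $(uv)(\phi)=(u\otimes v)(\phi([x,x']))$. This product is commutative and associative, since iterated divided differences are symmetric. Then $W$ embeds in the algebra of series over $\mathfrak a$, compatibly with $S$.

By Lemma \ref{l:prod}, $H=(1+\lambda_{n-1})\cdots(1+\lambda_1)$. The top component of $H$ is the tensor product of the $\lambda_m$, so each $\lambda_m$ is a non-zero locally analytic function. Multiplicativity means
\[
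\lambda_m(x)\lambda_m(x')=\omega(x-x')\big(\lambda_m(x)-\lambda_m(x')\big).
\]
Fix $x'$ with $\lambda_m(x')\neq0$ and solve for $\lambda_m(x)$. We find that $\lambda_m$ is supported on a single coset $\Z_p\times\{j_m\}$, where it is equal to $N/(s_m-x)$ with $s_m\in K-\Z_p$. These are the generating functions of the forms $X^k\gamma\mapsto s_m^{-k}\gamma^{-j_m}$. The residue argument of Proposition \ref{p:class} uses only an identity of rational functions, so it applies here. It gives $s_m=m/n$, and $\chi_m=\nu^m$ for a character $\nu$ with $\nu(\xi)^n=\xi^{-n}$. As $n$ is prime to $N$, we have $\nu(\xi)=\xi^{-1}$.

So $H$ is the generating function of $\har_{p^\alpha}$. By \eqref{eq:frob} and Proposition \ref{p:inj}, $\Phi=\Phi_{p,\alpha}$.
\end{proof}

\end{document}
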